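\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cobto}{\leadsto}
\newcommand{\fuk}{\mathcal{F}uk}
\newcommand{\Cob}{\mathbf{Cob}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
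\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Higher categorification of Seidel's representation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charette and Cornea proved that the functor from monotone Lagrangian cobordisms to cone decompositions in the derived Fukaya category is equivariant for the fundamental groupoid of $Ham(M)$. We prove an untruncated form of this statement, for the whole symplectomorphism group. The topological group $Symp(M)$ acts coherently on the Fukaya category, and there is a $Symp(M)$-equivariant monoidal functor from the $\infty$-category of embedded cobordisms to the $\infty$-category of cone decompositions. Examples built from quadrics show that this functor can be non-zero on homotopy groups of any positive degree, and that arbitrarily high homotopy groups of $Ham(M)$ can act non-trivially on both sides.
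\end{abstract}

\maketitle

\section{Introduction}

Fix a connected symplectic manifold $(M,\omega)$, either closed or tame at infinity, and denote by $G=Symp(M)$ its group of compactly supported symplectomorphisms. As in \cite{CC}, Lagrangians and cobordisms are uniformly monotone, their fundamental groups map trivially to $\pi_1(M)$, and Floer complexes are ungraded, over $\Z_2$.

Biran and Cornea \cite{BC2} defined a functor $\widetilde{\mathcal F}:\mathcal{C}ob^d_0(M)\to T^SD\fuk^d(M)$ which turns a cobordism into a decomposition of its positive end as an iterated cone of its negative ends. Charette and Cornea \cite{CC} proved that it is equivariant for the fundamental groupoid $\Pi(Ham(M))$, acting on the source by Lagrangian suspension and on the target by Seidel's construction \cite{Se1,Se2}. Their theorem sees $Ham(M)$ only through its fundamental groupoid, and the spaces of cobordisms only through their components. In this paper we remove both truncations and replace $Ham(M)$ by $G$.

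Let $\cL$ be the space of our Lagrangians. We denote by $\Cob$ the $\infty$-category whose objects are finite sequences in $\cL$ and whose morphism spaces are the spaces of embedded cobordisms. Let $\cD$ be the dg category of modules which enhances $D\fuk^d(M)$, and let $\bT$ be the $\infty$-category of cone decompositions in $\cD$. An \emph{action} of $G$ on a monoidal $\infty$-category is a functor from $BG$ to monoidal $\infty$-categories. An \emph{equivariant monoidal functor} is a natural transformation between two actions.

For a path $\lambda$ in $\cL$ from $L$ to $L'$, or a family of such paths parametrized by a sphere, let
$$\phi_\lambda:HF(L,L)\to HF(L,L')$$
be the moving boundary morphism. It counts the isolated pairs formed by a parameter and a Floer strip whose lower side is on $L$ and whose upper side moves along the corresponding path. For a single path, its value on the unit $[L]$ is the Lagrangian Seidel element. The Lagrangian suspension of $\lambda$ is denoted by $\Sigma\lambda$.

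\begin{mainthm}\label{thm:main}
The topological group $G=Symp(M)$ acts on $\cD$, and hence on $\bT$. There is a monoidal functor $\bF:\Cob\to\bT$ which is equivariant for this action and the tautological action on $\Cob$. In particular, the diagram
\begin{equation}\label{eq:main}
\begin{aligned}
\xymatrix{
Symp(M)\times\Cob\ar[rr]\ar[d]_{\id\times\bF}&&\Cob\ar[d]^{\bF}\\
Symp(M)\times\bT\ar[rr]&&\bT}
\end{aligned}
\end{equation}
commutes, with all higher coherences. Moreover:
\begin{itemize}
\item[i.] $\bF(L)$ is the Yoneda module of $L$. A cobordism $V:L\cobto(L_1,\dots,L_k)$ is sent to its Floer module, filtered by the negative ends. If $k=1$, the class of $\bF(V)$ in $HF(L,L_1)$ is the Biran--Cornea class $\mathcal F(V)$.
\item[ii.] The map $\cL\to\Cob$ induces Lagrangian suspension on path spaces. If $\lambda$ is a path starting at $L$, or a based $S^k$-family of loops at $L$ with $k\geq1$, then
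$$\bF_*(\Sigma\lambda)=\phi_\lambda([L]).$$
\end{itemize}
\end{mainthm}

In the last formula we use that, in the ungraded setting, $\pi_k\Aut_{\cD}(L)=HF(L,L)$ for all $k\geq 1$. On homotopy groups the theorem gives one commutative square in each degree.

\begin{maincor}\label{cor:main}
For every $L\in\cL$ and $k\geq0$ the following diagram commutes:
\begin{equation}\label{eq:square}
\begin{aligned}
\xymatrix{
\pi_{k+1}(Symp(M))\ar[rr]^{\widetilde S_k}\ar[d]_{\Sigma}&&\pi_k\Aut(\id_{\cD})\ar[d]^{\mathrm{ev}_L}\\
\pi_k\Cob(L,L)\ar[rr]^{\bF_*}&&HF(L,L).}
\end{aligned}
\end{equation}
Here $\widetilde S_k$ is induced by the action. Both compositions send the class of a family of loops $\mathbf g$ to $\phi_{\mathbf g(L)}([L])$.
\end{maincor}

No finite truncation of Theorem \ref{thm:main} retains all of its content.

\begin{mainthm}\label{thm:ex}
Let $Q^k$ be the smooth quadric of complex dimension $k$.
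\begin{itemize}
\item[i.] For every $k\geq1$ and the Lagrangian sphere $L=S^k\subset Q^k$, the bottom arrow in (\ref{eq:square}) is non-zero.
\item[ii.] For every even $k\geq2$ and the diagonal $L$ in $M=Q^k\times\overline{Q^k}$, the composition in (\ref{eq:square}) is non-zero on $\pi_{k+1}(Ham(M))$.
\end{itemize}
\end{mainthm}

Several earlier results are close to Theorem \ref{thm:main}. Savelyev \cite{Sa1} constructed a coherent action of $Ham(M)$ on the monotone Fukaya category. In \cite{Sa2} he introduced higher relative Seidel morphisms and computed one for $S^2$. Oh and Tanaka \cite{OT} constructed coherent actions of Liouville automorphisms on wrapped categories. We borrow from these papers the use of Fukaya categories over simplices. For exact manifolds, Tanaka \cite{Ta} defined a functor from the $\infty$-category of \cite{NT} to modules over the Fukaya category. He proposed there, as future work, a higher lift of \cite{CC} and a relation between $\widetilde{\mathcal F}$ and Waldhausen's construction. The higher morphisms in \cite{NT}, as in the recent paper \cite{KS}, are cobordisms of higher dimension, while ours are isotopies. To our knowledge, the coherent functor $\bF$, its equivariance, and the coherent action of all of $Symp(M)$ in the monotone setting are new.

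\begin{rem}
a. For $\lambda(t)=g_t(L)$, points i and ii give $\mathcal F(\Sigma\lambda)=\phi_\lambda([g_0(L)])$. The main theorem of \cite{CC} reduces formally to this identity \cite[\S3.1]{CC}, so it follows from Theorem \ref{thm:main}. We do not need the assumption in \cite{CC} that the Lagrangians are non-narrow.

b. Our filtered modules follow the recipe of \cite{BC1,BC2}, but with a different perturbation scheme. We establish for $\bF$ the three properties of $\widetilde{\mathcal F}$ used in \cite{CC}: it is the identity on objects, it is monoidal, and it equals $\mathcal F$ on elementary cobordisms. We do not prove, or use, that the two schemes give the same cone decomposition when there are several negative ends.

c. The condition on fundamental groups cannot simply be dropped. A meridian of $T^2$ has non-zero Floer homology and is disjoint from a translate of itself, whereas a connected group acts trivially on isomorphism classes of objects.
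\end{rem}

The paper is organized as follows. The categories and the actions are described in \S\ref{sec:ingred}. Non-Hamiltonian symplectomorphisms are handled there by an energy estimate in the universal cover. In \S\ref{sec:proof} we construct $\bF$ and prove Theorem \ref{thm:main} and Corollary \ref{cor:main}. The idea is to view a composable sequence of cobordisms as one Lagrangian with several vertical cuts, and to test it against a single vertical line. The cuts act as barriers for the curves, even when everything moves in a family. Composition then amounts to forgetting a cut, which changes no moduli space, so all the required compatibilities hold strictly. In \S\ref{sec:examples} we prove Theorem \ref{thm:ex} and give an application to invariant cobordisms.

\section{The ingredients in diagram (\ref{eq:main}).}\label{sec:ingred}

\subsection{The categories in the diagram}

\subsubsection{Conventions.}\label{sss:conv}
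We write $\pi:\C\times M\to\C$ for the projection and $(x,y)$ for the coordinates in $\C$.

\smallskip
\noindent\underline{A. Lagrangians.} Fix $\rho>0$ and $d\in\Z_2$. A closed Lagrangian in $M$, or a cobordism in $\C\times M$, is \emph{admissible} if each of its components has the following properties: $\omega=\rho\mu$ on disks; the minimal Maslov number is at least $2$; the number of holomorphic disks of Maslov index $2$ through a generic point is $d$; the fundamental group maps trivially to $\pi_1(M)$. A deformation through admissible Lagrangians is always exact, because each loop bounds a disk and the area of this disk cannot vary.

We fix a class $\cL$ of admissible Lagrangians, each connected or empty, and a class $\cV$ of admissible cobordisms with ends in $\cL$. Both are assumed stable under $G$ and under admissible deformations. We also assume that $\cV$ contains the cylinders and is stable under concatenation, as is implicit in the definition of the cobordism category in \cite{BC2,CC}. For instance, one may take all the admissible Lagrangians and cobordisms whose Maslov numbers are divisible by a given integer $\geq2$.

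\smallskip
\noindent\underline{B. Spaces.} Spaces of geometric objects are specified by their smooth families. Conditions of compactness, and conditions holding near a given set, are required locally uniformly in the parameter. The associated homotopy type is that of the simplicial set of families over simplices. We call a map a \emph{fibration} if smooth homotopies of families lift. Pullbacks along fibrations are homotopy pullbacks \cite[Appendix A]{MW}.

We will use that a map from a semi-simplicial set to a simplicial set is a weak equivalence if every lift of the boundary of a simplex extends to a lift of the simplex. A Segal space is identified with the $\infty$-category that it presents. A monoidal $\infty$-category is a simplicial object $r\mapsto\mathcal C^{(r)}$ in $\infty$-categories such that the Segal maps $\mathcal C^{(r)}\to(\mathcal C^{(1)})^r$ are equivalences.

\subsubsection{Spaces of cobordisms and suspension.}\label{sss:susp}
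For $k\geq 1$, let $\cV_k$ be the space of cobordisms $V:L\cobto(L_1,\dots,L_k)$ in $\cV$, cylindrical outside a compact set, with negative ends at arbitrary heights $y_1<\dots<y_k$ and positive end at height $y_1$. Heights are recorded for the empty ends too.

We can deform $V$ by translations, by the \emph{squeezing} maps $(x,y)\mapsto(x/\epsilon,\epsilon y)$, and by \emph{bending}. The last operation replaces the horizontal rays under the ends by graphs which interpolate, with a common cut-off function, between the old heights and new ones. Since the set of heights is convex, fixing the heights does not change the homotopy type of $\cV_k$. A path of cobordisms with fixed ends is an exact isotopy whose generating function is locally constant on the ends. Thus the components of the space of cobordisms with given ends are the horizontal isotopy classes of \cite{BC2}.

Let $\lambda$ be a path in $\cL$ from $L$ to $L'$, stationary near $0$ and $1$ and extended constantly to $\R$. Its suspension is the cobordism
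$$\Sigma\lambda=\{(x,h_x(m),m)\ :\ x\in\R,\ m\in\lambda(1-x)\}:L\cobto L'.$$
Here $h_x$ is the function on $\lambda(1-x)$ that makes this submanifold Lagrangian and has mean zero for a fixed metric on $M$. It exists by exactness.

The map $\cV_k\to\cL^{k+1}$ which records the ends is a fibration. Indeed, a homotopy of the ends is lifted by attaching to each end the suspension of the initial segment of its path, traversed slowly enough for the ends to remain disjoint.

\subsubsection{The cobordism category.}
As is customary for bordism categories, we describe a composable sequence as a single manifold with cuts.

\begin{dfn}
A \emph{configuration of length $n$} consists of the following.
\begin{itemize}
\item[a.] Numbers $t_0\geq\dots\geq t_n$ and, for $0\leq j\leq n$, a finite set $I_j$ of disjoint closed intervals of positive length in $(-1,1)$, ordered by height. For $j<n$, each interval of $I_{j+1}$ lies in one of $I_j$, and each $a\in I_j$ contains at least one interval of $I_{j+1}$, the lowest of which has the same midpoint $y_a$ as $a$. We call these the \emph{planar data}.
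\item[b.] Lagrangians $L_a\in\cL$, for $a\in I_j$, and a Lagrangian $V\subset\C\times M$. Near the line $x=t_j$, it coincides with $\coprod_{a\in I_j}\R\times\{y_a\}\times L_a$. The same holds over $x\geq t_0$ for $j=0$ and over $x\leq t_n$ for $j=n$. Each point of $\pi(V)$ with $x\leq t_j$ has its height in the interior of an interval of $I_j$.
\end{itemize}
For $a\in I_j$ with $j<n$, the part $V_a$ of $V$ over $[t_{j+1},t_j]\times a$, extended cylindrically, is required to belong to $\cV$.
\end{dfn}

The spaces $\Cob_n$ of configurations form a simplicial space. A degeneracy repeats a level. A face forgets a level; if it is the first or the last one, the part of $V$ beyond the remaining cuts is replaced by cylinders.

Let $\Cob^{(r)}_n$ be the space of configurations with a non-decreasing map $I_0\to\{1,\dots,r\}$, that is, with a division of $I_0$ into $r$ consecutive, possibly empty, groups. It is simplicial in $r$. Inner faces merge two groups, outer faces delete the first or last group with everything it contains, and degeneracies insert an empty group. The group $G$ acts on all these spaces through the factor $M$. This is the \emph{tautological action}.

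A \emph{flag} is a sequence $I=(I_n\to\dots\to I_0)$ of non-decreasing surjections of finite ordered sets, taken up to isomorphism. Let $P_n$ be the space of flags equipped with a Lagrangian $L_a\in\cL$ for every element $a$ and, for $a\in I_j$ with $j<n$, a cobordism $V_a\in\coprod_k\cV_k$ from $L_a$ to the sequence of the $L_{a'}$ with $a'\mapsto a$. No matching of heights is required. Call a configuration \emph{strict} if the $t_j$ are distinct and each interval of $I_{j+1}$ lies in the interior of one of $I_j$.

\begin{lem}\label{lem:cut}
The cutting map $\Cob_n\to P_n$ is a weak equivalence, and so is its restriction to strict configurations.
\end{lem}

\begin{proof}
Inserting cylinders at the cuts deforms $\Cob_n$ into the subspace where the $t_j$ are distinct, and preserves this subspace. Let $C$ be either this subspace or the space of strict configurations. A \emph{placement} of a point of $P_n$ consists of the following successive choices:
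\begin{itemize}
\item[-] nested intervals realizing the flag, of the kind allowed in $C$;
\item[-] for each $V_a$, numbers $x_1<x_2<x_3$ such that $V_a$ is cylindrical near $x\leq x_2$ and near $x\geq x_3$;
\item[-] factors $\epsilon_a\in(0,1]$ such that, once $V_a$ is squeezed by $\epsilon_a$ and its positive end is moved to height $y_a$, all its heights lie in the interior of $a$;
\item[-] numbers $t_0>\dots>t_n$ and, for $a\in I_j$, horizontal translations taking the squeezed image of $[x_1,x_3]$ into $(t_{j+1},t_j)$.
\end{itemize}
Given the previous ones, each choice exists locally in the parameter and ranges over a convex set. By partitions of unity, the space $\widehat P$ of points with a placement maps to $P_n$ by a weak equivalence.

A placement determines a configuration: bend the negative ends of $V_a$ to the prescribed midpoints over the image of $[x_1,x_2]$, and join the pieces. Conversely, let $\widehat C$ be the space of configurations in $C$ with numbers $x_1<x_2<x_3$ in $(t_{j+1},t_j)$, as above, for each piece. Then $\widehat C\simeq C$, and a point of $\widehat C$ is a placement of its own pieces. We obtain maps
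$$\widehat C\longrightarrow\widehat P\longrightarrow C\longrightarrow P_n.$$
The composition of the first two is the forgetful map. The composition of the last two is homotopic to the forgetful map, by undoing the bending, translations and squeezing. Both compositions are weak equivalences, hence so are all three maps.
\end{proof}

We have $P_n=P_1\times_{P_0}\dots\times_{P_0}P_1$, and $P_1\to P_0\times P_0$ is a fibration. Therefore $\Cob$ is a Segal space, and $r\mapsto\Cob^{(r)}$ is a monoidal structure on it. The space of objects is $\coprod_k\cL^k$. The space of morphisms from $(L_i)$ to $(L'_j)$ is the space of tuples of cobordisms, one starting from each $L_i$, whose negative ends make up $(L'_j)$ in order. So the homotopy category is the category $\widetilde{\mathcal{C}ob}{}^d_0(M)$ of \cite{BC2,CC}, with the conventions that narrow Lagrangians and the void sequence are allowed and that a morphism remembers its summands.

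\subsubsection{The category of cone decompositions.}\label{sss:T}
Let $\cA$ be a cohomologically unital $A_\infty$-category with finite-dimensional morphism spaces. Denote by $\cD(\cA)$ the dg category of $\cA$-modules which are quasi-isomorphic to iterated cones of Yoneda modules $\cY(A)$. The values of our modules are finite-dimensional subspaces of a fixed vector space with basis $\N$. Ungraded complexes are viewed as graded and $1$-periodic. Quasi-isomorphisms of modules are homotopy equivalences \cite[\S1]{Se2}.

For a flag $I$, we define a dg category $\cD_I(\cA)$. An object is a module $\cM$ with splittings of vector spaces $\cM(A)=\bigoplus_{a\in I_n}\cM_a(A)$. The components of its operations from $\cM_a$ to $\cM_{a'}$ must vanish unless $a'\leq a$ and $a,a'$ have the same image in $I_0$. Each diagonal block $\cM_a$ must belong to $\cD(\cA)$. The morphisms are the pre-homomorphisms of the same triangular shape. Put
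$$\bT_n(\cA)=\coprod_{I}N_{dg}(\cD_I(\cA))^{\simeq},$$
where $N_{dg}$ is the dg nerve \cite[\S1.3.1]{Lu} and $\simeq$ denotes the largest Kan subcomplex. This is a simplicial space. Forgetting $I_n$ regroups the blocks, and forgetting $I_0$ erases the components between different elements of $I_1$. We define $\bT^{(r)}_n$ by dividing $I_0$ into groups, as before.

For $0<j<n$ we have an equality
$$\cD_{(I_n\to\dots\to I_0)}=\cD_{(I_j\to\dots\to I_0)}\times_{\cD_{(I_j)}}\cD_{(I_n\to\dots\to I_j)}.$$
The functor from the first factor to $\cD_{(I_j)}$ is onto on morphism complexes. It also lifts homotopy equivalences, since the terms of an iterated cone may be replaced by homotopy equivalent ones. It is thus a fibration of dg categories. The dg nerve is a right Quillen functor \cite[Proposition 1.3.1.20]{Lu}, so $\bT(\cA)$ is a Segal space. This is a form of the $2$-Segal property of Waldhausen's construction \cite{DK}. Since $\cD_I$ splits as a product over $I_0$, the $\bT^{(r)}$ define a monoidal structure.

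A morphism $\cM\to(\cM_1,\dots,\cM_k)$ in $\bT(\cA)$ is a filtered module, with equivalences of its total module with $\cM$ and of its successive quotients with the $\cM_i$. This is the chain level form of a morphism in $T^S$. The morphisms for which $I_1\to I_0$ is bijective are invertible.

If $\cA'\subset\cA$ is a full subcategory and the inclusion is a quasi-equivalence, then restriction $\cD_I(\cA)\to\cD_I(\cA')$ is a quasi-equivalence. For one block this is standard \cite[\S\S2, 3]{Se2}. In general, filter the morphism complexes by blocks and construct the objects by successive cones.

\subsection{The actions in the diagram}

\subsubsection{Perturbations which are not Hamiltonian.}\label{sss:analysis}
We follow \cite[\S\S8, 9]{Se2} in the monotone setting of \cite{Oh,BC2,Sh}, with a larger class of data. The target is $M$ or $\C\times M$. A \emph{Floer datum} is a pair $(X_t,J_t)$, where $X_t$ is a symplectic vector field and $J_t$ is a compatible almost complex structure. A \emph{perturbation datum} on a disk $S$ with boundary punctures is a pair $(J,Y)$, where $J$ depends on the point of $S$ and $Y$ is an arbitrary $1$-form on $S$ with values in vector fields. Far out on the ends it equals $(J_t,X_t\,dt)$. The equation is
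\begin{equation}\label{eq:CR}
(du-Y)^{0,1}=0.
\end{equation}
Outside a compact subset of $M$, all data are products whose factor in $M$ is the unperturbed equation for a fixed geometrically bounded structure.

To fix strip-like ends, put the output at infinity in the upper half-plane. Use logarithmic coordinates centered at each input, and those centered at the last input for the output. A family of data is \emph{consistent} if, near the boundary of the compactified space of domains, it is obtained by gluing. The ends and the gluing necks form the \emph{thin part} of a domain.

Data are \emph{regular} if the chords are non-degenerate, the moduli spaces of virtual dimension at most $1$ are cut out transversally, the same holds for the disks of Maslov index $2$ through the endpoints of the chords, and no $J_t$-sphere of Chern number $1$ meets a chord at time $t$.

Let $\gamma\subset\C$ be the line $x=0$. In the next lemma, each boundary arc is mapped to some $N\in\cL$, or to $\gamma\times N$, with at most one exception. Along the exceptional arc we require $u(z)\in V_{\beta(z)}$. Here $(V_\beta)$ is a family of admissible Lagrangians over a compact convex set $B$, and $\beta$ is chosen consistently and is locally constant where this arc runs through the thin part.

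\begin{lem}\label{lem:energy}
Fix consistent data over a connected, compactified space of domains. Solutions of (\ref{eq:CR}) with given limits and index, whose projections to $\C$ stay in a fixed compact set, have bounded energy $E(u)=\frac12\int|du-Y|^2$.
\end{lem}

\begin{proof}
We first bound the area. Parametrize the family by $B\times V$. Since it is exact and $B$ is contractible, the pullback of $\omega$ to $B\times V$ is $d\kappa$, for a $1$-form $\kappa$ which vanishes on each $\{\beta\}\times V$. Consider
$$\int_Su^*\omega-\int\kappa-\rho\ind(u),$$
where $\kappa$ is integrated along the exceptional arc. By Stokes' formula this number does not change when the map and its domain are deformed, keeping the limits. Two maps with the same domain and limits differ, up to homotopy, by disks and spheres, because every loop in a boundary Lagrangian bounds a disk. By monotonicity the number therefore depends only on the limits. The length of $\beta$ along the exceptional arc is bounded, hence so is $\int\kappa$, and so is the area.

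Next, $E(u)=\int u^*\omega+\int\eta$, where in conformal coordinates
$$\eta=\big(\omega(Y_s,Y_t)-\omega(\partial_su,Y_t)-\omega(Y_s,\partial_tu)\big)\,ds\wedge dt.$$
Let $\chi(s)$ be a cut-off function supported in the thin part and equal to $1$ there, except on collars of length one. The $L^2$-norm of $Y$ on the support of $1-\chi$ is bounded, so $|\int(1-\chi)\eta|\leq C(1+\sqrt{E(u)})$.

On a component of the thin part, lift $u$ to a map $\tilde u$ to the universal cover. There $\omega(\cdot,X_t)=dH_t$, and $\eta=-\partial_s(H_t\circ\tilde u)\,ds\wedge dt$. One side of the component is mapped to $N$ or $\gamma\times N$. By the assumption on $\pi_1$, its lift stays in a single diffeomorphic copy of this Lagrangian. Normalize $H_t$ to vanish at a point of this copy. Since $dH_t$ is bounded,
$$|H_t(\tilde u(s,t))|\leq C\Big(1+\int_0^1|\partial_tu(s,t')|\,dt'\Big).$$
Integration by parts turns $\int\chi\eta$ into $\int\chi'H_t(\tilde u)$, plus bounded terms from the limit chords. Hence $|\int\chi\eta|\leq C(1+\sqrt{E(u)})$. Altogether $E(u)\leq C(1+\sqrt{E(u)})$, which proves the lemma.
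\end{proof}

Gromov compactness now applies, with two standard consequences.

First, for regular data no bubbling occurs in dimensions $0$ and $1$. Indeed, deleting a bubble lowers the index by at least $2$ and leaves a component of negative virtual dimension. The only exception is a disk of Maslov index $2$ attached to a constant Floer strip. Its contributions from the two sides cancel when both disk counts equal $d$ \cite{Oh}.

Second, data glued from regular ones are regular near the boundary of the space of domains, by compactness and linear gluing. Thus, in an inductive construction, it suffices to extend them to the interior and to perturb $Y$ there, away from the thin part.

\subsubsection{Fukaya categories over simplices.}
For $p\geq0$, consider as objects the pairs $(i,N)$, where $i$ is a vertex of $\Delta^p$ and $N\in\cL$ is non-empty. An element $e$ of the set $\cE_p$ consists of regular, consistent Floer and perturbation data in $M$ for all tuples of objects, together with consistent maps
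$$b:S\to\Delta^p$$
on the domains. The map $b$ takes values in the face spanned by the vertices occurring in the labels. It equals $i$ on an arc labeled $(i,N)$. On an end between $(i,N)$ and $(i',N')$ it is the affine path from $i$ to $i'$, as a function of $t$.

Counting solutions defines an $A_\infty$-category $\cA_e$. The usual arguments with once-punctured disks \cite[\S\S8, 10]{Se2}, which apply by Lemma \ref{lem:energy}, show that it is cohomologically unital and that $(i,N)\cong(i',N)$. For $p=0$ and Hamiltonian data it is the Fukaya category of $\cL$. We define $\cD$ and $\bT$ using one such choice.

Restriction to faces makes $\cE$ a semi-simplicial set, and the resulting inclusions of categories are quasi-equivalences. Data on the boundary of $\Delta^p$ always extend to $\Delta^p$: only the tuples involving every vertex remain to be treated, and this is done by induction on their length, using convexity to extend $b$. Thus $\cE$ is contractible.

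The maps $b$ do not enter the equation. Their role is to make the group $G_p=C^\infty(\Delta^p,G)$ act on $\cE_p$. An element $g$ sends $(i,N)$ to $(i,g(i)N)$ and $u$ to $z\mapsto g(b(z))u(z)$. Accordingly, with $\bar g=g\circ b$, it transforms the data by
$$J\mapsto\bar g_*J,\qquad Y\mapsto\bar g_*Y+(d\bar g)\circ\bar g^{-1}.$$
On the ends this takes Floer data to Floer data, which is why we allowed symplectic vector fields. We obtain strict isomorphisms $\cA_e\cong\cA_{g\cdot e}$, compatible with products in $G_p$ and with faces.

\subsubsection{The two actions.}\label{sss:actions}
Let $\cI$ be the category whose objects are the pairs $(p,e)$ with $e\in\cE_p$. A morphism $(p',e')\to(p,e)$ is a face inclusion $\delta:\Delta^{p'}\to\Delta^p$ with an element $g\in G_{p'}$ such that $g\cdot e'=\delta^*e$. This is the Grothendieck construction on the action groupoids of the $G_p$. Its classifying space is therefore the realization of $(p,k)\mapsto\cE_p\times G_p^k$. By the extension property, $\cE_\bullet\times G_\bullet^k\to G_\bullet^k$ is a weak equivalence for every $k$. Hence
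$$|\cI|\simeq BG.$$
Consequently, a functor on $\cI^{op}$ which sends every morphism to an equivalence is an action of $G$. A natural transformation between two such functors is an equivariant map.

By \S\ref{sss:T}, restriction of modules makes $(p,e)\mapsto\cD(\cA_e)$ and $(p,e)\mapsto\bT(\cA_e)$ into functors of this kind. These are the actions on $\cD$ and $\bT$. A single symplectomorphism acts as usual: it transports the data, and the old and new data are compared inside a category $\cA_e$ with $e\in\cE_1$.

On the geometric side, let $\Cob_n(p)$ be the space of families of configurations over $\Delta^p$ with constant planar data. A $q$-simplex in it is a family over $\Delta^p\times\Delta^q$ whose planar data depend only on the second factor. The group $G_p$ acts on it. Contracting $\Delta^p$ shows that $\Cob_n(p)$ is equivalent both to $\Cob_n$ and to the space of all families over $\Delta^p$. So $(p,e)\mapsto\Cob(p)$ also defines an action. The argument above identifies the homotopy colimit of $\Cob_n(p)$ over $\cI^{op}$ with the Borel construction of $\Cob_n$, over $BG$ and naturally in $n$ and $r$. This action is therefore the tautological one.

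\section{The functor $\bF$ and the commutativity of diagrams (\ref{eq:main}) and (\ref{eq:square}).}\label{sec:proof}

\subsection{Floer systems}
Fix $e\in\cE_p$. Let $\cX_{n,m}(p)\subset\Cob_{n+1+m}(p)$ consist of the strict configurations with $t_n>0>t_{n+1}$. It is semi-simplicial in $n$ and in $m$, by forgetting cuts to the right or to the left of $\gamma$. The \emph{barrier} of such a configuration is the union of all the lines $x=t_j$ and the region $|y|\geq1$. Its \emph{boxes} are the open rectangles $(t_{n+1},t_n)\times\operatorname{int}a$, for $a\in I_n$. We say that $J$ is \emph{split} at a point if it is the sum of the standard structure on $\C$ and a structure on $TM$.

The domains are as follows. Let $Z=\R\times[0,1]$. For $l+k\geq1$, let $\cR_{l,k}$ be the space of $l$ distinct punctures on the lower side of $Z$ together with numbers $s_1\leq\dots\leq s_k$, modulo translation. Its compactification is a manifold with corners. There are three kinds of boundary faces: the strip breaks in two; several punctures collide and form a disk; or $s_j=s_{j+1}$. The lower arcs are labeled from right to left by objects $A_0,\dots,A_l$ of $\cA_e$. The parts of $\R$ separated by the $s_j$ are labeled from left to right by vertices $v_0<\dots<v_k$ of a simplex $\Delta^q$.

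\begin{dfn}
A \emph{Floer system} for a $q$-simplex $(V_\beta)_{\beta\in\Delta^p\times\Delta^q}$ of $\cX_{n,m}(p)$ consists of two sets of choices.

First, for each object $A=(i,N)$ and each vertex $v$, we choose a Floer datum for the pair $(\gamma\times N,V_{(i,v)})$ and an injective numbering of its chords. The structure $J_t$ is split over the barrier. The field $X_t$ is tangent to $M$ over the barrier, and over the horizontal lines through the endpoints of the intervals of $I_0,\dots,I_n$.

Second, for each labeling, we choose a family over $\cR_{l,k}$ of data $(\beta,\Phi,J,Y)$ on the punctured strip $S$, as follows.
\begin{itemize}
\item[a.] The map $\beta=(b,c):S\to\Delta^p\times\Delta^q$ takes values in the product of the faces spanned by the labels. On an arc labeled $(i,N)$ we have $b=i$.
\item[b.] For $z\in S$, the map $\Phi_z:\C\to\C$ is a product of two increasing, compactly supported diffeomorphisms of $\R$. The first fixes $0$ and the second fixes $|y|\geq1$. They carry the numbers $t_j$, and the endpoints and midpoints of all intervals, from their values at $v_0$ to their values at $c(z)$. For $s\ll0$ we have $\Phi_z=\id$.
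\item[c.] Over the barrier at $c(z)$, the structure $J_z$ is split and $\pi_*Y=(d_z\Phi)\circ\Phi_z^{-1}$. Here $d_z$ is the differential in the variable $z$.
\item[d.] For $s\ll0$ and for $s\gg0$, the map $\beta$ is the vertex given by the labels, $\Phi$ is constant, and $(J,Y)$ is the chosen Floer datum. Near a puncture, $c$ and $\Phi$ are constant, the equation is a product, its planar factor is unperturbed, and both $b$ and the factor in $M$ are given by $e$.
\item[e.] The data are consistent. On a disk formed by colliding punctures we use the product data given by $e$, with $c$ and $\Phi$ constant. When two strips are glued, $\Phi$ on the second is precomposed with its final value on the first. Near $s_j=s_{j+1}$, the data are pulled back by forgetting $s_{j+1}$ and the label $v_j$.
\end{itemize}
\end{dfn}

The flow of $X_t$ cannot cross the sides of the boxes, so each chord lies over one box. A \emph{solution} is a map $u:S\to\C\times M$ satisfying (\ref{eq:CR}) and the following conditions. An arc labeled $(i,N)$ goes to $\gamma\times N$, and $u(z)\in V_{\beta(z)}$ on the upper side. At $s=\pm\infty$ the map converges to chords. At a puncture, $\pi\circ u$ extends smoothly and the component in $M$ converges to a chord. For $l=k=0$ we take Floer strips modulo translation, with $\Phi=\id$.

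Thus the planar component does not see the punctures, as in the quilted operations of \cite{MWW}. Near a collision of punctures the equation decouples. The planar component cannot bubble there, so degeneration and gluing take place in $M$ alone.

\subsection{Confinement}
The next lemma is a version, for moving cuts and ends, of the open mapping argument of \cite{BC1}.

\begin{lem}\label{lem:barrier}
Let $u$ be a solution whose limits at $s=-\infty$ and $s=+\infty$ lie over the boxes of $a$ and $a'$, respectively. Put $w(z)=\Phi_z^{-1}(\pi(u(z)))$, and take all planar data at the vertex $v_0$.
\begin{itemize}
\item[i.] The intervals $a,a'$ lie in the same interval of $I_0$, and $a'\leq a$.
\item[ii.] If they lie in the same interval of $I_j$, where $j\leq n$, then $w$ takes values in the rectangle $[t_{n+1},t_j]\times[-1,1]$.
\item[iii.] The preimage of the barrier under $w$ is nowhere dense.
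\end{itemize}
\end{lem}

\begin{proof}
The map $w$ extends continuously to the closed disk $[-\infty,\infty]\times[0,1]$. Its boundary loop consists of a path in $\gamma$, two paths in boxes, and the upper side. The heights of the upper side lie in the intervals of $I_0$, which gives the first assertion of i. Moreover, the upper side meets $x=t_j$ only at midpoints of intervals of $I_j$, and over $x\leq t_j$ its heights lie in their interiors.

Let $\zeta$ be a point of the barrier. By condition c, near an interior point of $w^{-1}(\zeta)$ we have
$$|\partial_sw+\mathfrak j_z\,\partial_tw|\leq C|w-\zeta|,$$
where $\mathfrak j_z$ is the pullback of the standard complex structure by the derivative of $\Phi_z$ at $\zeta$. By the Carleman similarity principle \cite[\S2.3]{MS}, either $w\equiv\zeta$ near this point, or the point is an isolated preimage of positive local degree. The first case would propagate to the whole strip, which is impossible because the limits lie over boxes. So the interior preimages of $\zeta$ form a closed discrete subset of the open strip. If $\zeta$ is not on the boundary loop, the winding number around $\zeta$ is non-negative, and it vanishes only if $\zeta$ is not attained.

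We now compute these winding numbers. A point of the barrier with $|y|\geq1$ and $x\neq0$ can be moved vertically to infinity without meeting the loop. So can a point of $x=t_j$ above or below all the midpoints of $I_j$. These points have winding number zero.

Suppose that $\zeta$ lies on $x=t_j$ between two consecutive midpoints, and let $h$ be the upper endpoint of the lower of the two intervals. Move $\zeta$ along the line to height $h$, and then horizontally to $x=-\infty$. This path avoids the upper side and the boxes. For $j=n+1$ it also avoids $\gamma$, and the winding number is zero. For $j\leq n$ it crosses $\gamma$ once, at height $h$. The winding number is then $1$ if $a$ is above $h$ and $a'$ below it, $-1$ in the opposite case, and $0$ otherwise. Taking $j=n$ proves $a'\leq a$.

Under the hypothesis of ii, all but finitely many points on the boundary of the rectangle have winding number zero. The preimage of this boundary in the open strip is therefore closed and discrete, and its complement is connected. Near the ends the complement is mapped into the rectangle. Hence all of it is, which proves ii. Finally, $w$ takes values in $|y|\leq1$ and is open at each interior point mapped to the barrier. This gives iii.
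\end{proof}

The same proof applies to holomorphic spheres, and to disks with boundary on $\gamma\times N$ or on $V$, for any $J$ that is split over the barrier. All the winding numbers now vanish. So such a curve, if it passes over a box, stays over $[t_{n+1},t_n]\times[-1,1]$. In particular, the disks of Maslov index $2$ on $V$ through the endpoint of a chord are those of a piece $V_a$, and their number is $d$. For $\gamma\times N$, we deform $J$ to a product while keeping it split over the barrier, and find the number $d$ again.

\subsection{The filtered modules}
Let $\widetilde\cX_{n,m}(e)$ be the semi-simplicial set whose $q$-simplices are the $q$-simplices of $\cX_{n,m}(p)$ equipped with a regular Floer system. Write $|\widetilde\cX_{n,\bullet}(e)|$ for its realization in the variable $m$.

\begin{prop}\label{prop:forget}
A regular Floer system on the boundary of a simplex extends to the simplex. The map
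$$|\widetilde\cX_{n,\bullet}(e)|\longrightarrow\Cob_n(p),$$
which forgets the system and the levels to the left of $\gamma$, is a weak equivalence.
\end{prop}

\begin{proof}
For a vertex, choose generic Hamiltonians supported over the boxes, and structures $J_t$ which are split over the barrier and generic over the boxes. All the relevant strips, disks and spheres pass over a box, so the usual transversality arguments apply.

The remaining data are constructed by induction on $l$. Near the boundary of $\cR_{l,q}$ they are prescribed by consistency. We extend $\beta$, $\Phi$, $J$ and $Y$, in this order. At each step choices exist locally on $\cR_{l,q}$. For $\Phi$ this uses strictness, which ensures that the relative order of the marked abscissas and heights is constant in the family. The conditions on $\beta$, $\Phi$ and $Y$ are convex, so local choices can be patched. For $J$, we patch the associated metrics and apply polar decomposition, which preserves splitness. Finally, we perturb $Y$ away from the thin part and the barrier. This achieves transversality by Lemma \ref{lem:barrier}.iii. Lemmas \ref{lem:barrier} and \ref{lem:energy} provide the compactness needed in \S\ref{sss:analysis}.

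Thus $\widetilde\cX_{n,m}(e)\to\cX_{n,m}(p)$ is a weak equivalence. The inclusion of $\cX_{n,m}(p)$ in $\Cob_{n+1+m}(p)$ is one too, by Lemma \ref{lem:cut} and horizontal translation. The augmented simplicial space $\Cob_{n+1+\bullet}(p)\to\Cob_n(p)$ has an extra degeneracy, given by repeating level $n$. Its realization is therefore equivalent to $\Cob_n(p)$.
\end{proof}

Two kinds of regular systems will be useful.

A \emph{constant system} on a family independent of $\Delta^q$ is obtained from a system on a vertex by forgetting the numbers $s_j$. For $k\geq1$, its only isolated solutions are the constant strips with $(l,k)=(0,1)$.

A \emph{product system} is defined for a family of cylinders $\R\times\{y\}\times L_\beta$ with fixed planar data. We take $\Phi=\id$, and the product of the unperturbed planar equation with regular data in $M$. The planar component of a solution is a holomorphic strip with boundary on two transverse lines. It is constant, and its linearized operator is invertible. So such a system is regular and counts curves in $M$.

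\begin{prop}\label{prop:count}
Counting solutions defines maps $\widetilde\cX_{n,m}(e)\to\bT_n(\cA_e)$. They commute strictly with the faces in $n$ and are invariant under the faces in $m$. They are natural in $(p,e)\in\cI$ and, when $I_0$ is divided into $r$ groups, in $r$.
\end{prop}

\begin{proof}
\emph{Step 1: the simplices.} Let $\cM_v(A)$ be spanned by the chords associated to $A$ and $v$, identified with basis vectors by the numbering. It splits according to the boxes. The isolated solutions define maps
$$CF(A_0,A_1)\otimes\dots\otimes CF(A_{l-1},A_l)\otimes\cM_{v_0}(A_l)\longrightarrow\cM_{v_k}(A_0),$$
whose collection, for all $l$, we denote by $f_{v_0\dots v_k}$. Consider the boundaries of the one-dimensional moduli spaces. For $k=0$ they show that $f_v$ makes $\cM_v$ a module; here we use that the two disk counts equal $d$. For $k\geq1$ they give
$$\partial f_{v_0\dots v_k}=\sum_{0<j<k}\big(f_{v_0\dots\widehat{v_j}\dots v_k}+f_{v_j\dots v_k}\circ f_{v_0\dots v_j}\big).$$
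The left side is the differential of a pre-homomorphism. It accounts for collisions of punctures and for the breakings which leave all the $s_j$ on one component. The right side accounts for the faces $s_j=s_{j+1}$ and for the other breakings. These are the equations of a simplex in the dg nerve. By Lemma \ref{lem:barrier}.i, all these maps have the triangular shape required in $\cD_I(\cA_e)$.

A constant system gives a degenerate simplex. Given an edge, pull its family back by the affine map $\Delta^2\to\Delta^1$ with vertex values $0,1,0$. Put the given system on the edge $01$ and the constant one on $02$, and extend by Proposition \ref{prop:forget}. Then $f_{12}\circ f_{01}$ is homotopic to the identity. The same applies to the edge $12$, so $f_{01}$ is a homotopy equivalence.

\emph{Step 2: compatibility.} When a level is forgotten, or an interval of $I_0$ is deleted with its contents, we keep the same data. They still form a Floer system, since the conditions only become weaker. We compare the solutions in each case.
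\begin{itemize}
\item[-] If the level is neither the first nor the last, $V$ and the solutions do not change. For level $n$, the blocks are regrouped.
\item[-] If it is the last level, with $m\geq1$, then $V$ does not change near $x\geq t_{n+1}$. By Lemma \ref{lem:barrier}.ii, applied to the old and the new configuration, the solutions are the same.
\item[-] If it is level $0$, with $n\geq1$, then $V$ does not change near $x\leq t_1$. By the same lemma, the new solutions are exactly the old ones whose two limits lie in the same interval of $I_1$. This is the corresponding face map of $\bT$.
\item[-] The Lagrangian $V$ is a disjoint union indexed by $I_0$, and the upper side of a solution lies on one member. Deleting an interval of $I_0$ thus deletes the corresponding direct summand.
\end{itemize}
The linearized operators do not change either, so regularity is preserved. Restriction to a face of $\Delta^p$ restricts the modules, by condition a. An element $g\in G_p$ acts on systems and solutions through $\id\times g(b(z))$. This preserves all the conditions and the numbering of the chords, which proves naturality in $\cI$.

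\emph{Step 3: the diagonal blocks.} Steps 1 and 2 hold with arbitrary modules allowed as blocks. It remains to see that the blocks belong to $\cD(\cA_e)$. By Step 2, each block is the module of a vertex of $\widetilde\cX_{0,m}(e)$ for which $I_0$ has one element. By Proposition \ref{prop:forget}, the component of this vertex in $|\widetilde\cX_{0,\bullet}(e)|$ contains a cylinder over a Lagrangian $L$, constant along $\Delta^p$, with any regular system we like. The modules in one component are quasi-isomorphic by Steps 1 and 2. If $L$ is empty, the module of the cylinder is zero. Otherwise, take the product system whose data $(J,Y)$ in $M$ are those of $e$ for the tuples $(A_0,\dots,A_l,(0,L))$. Its module is $\cY(0,L)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{The functor and its equivariance.}
Propositions \ref{prop:forget} and \ref{prop:count} give maps
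$$\Cob^{(r)}_n(p)\xleftarrow{\ \simeq\ }|\widetilde\cX^{(r)}_{n,\bullet}(e)|\longrightarrow\bT^{(r)}_n(\cA_e),$$
strictly natural in $(p,e)$, in $r$, and for the faces in $n$. Invert the left arrow in the $\infty$-category of diagrams of spaces. We obtain a natural map of semi-simplicial spaces $\Cob^{(r)}(p)\to\bT^{(r)}(\cA_e)$. It preserves invertible morphisms: for these the surjection $I_1\to I_0$ is bijective, and every such morphism of $\bT$ is invertible.

We now use a theorem of Harpaz \cite[Theorem 0.0.1]{Ha}. Quasi-unital semi-Segal spaces, with the maps that preserve invertible edges, have a functorial completion. The complete ones are equivalent, by forgetting degeneracies, to complete Segal spaces. Hence a semi-simplicial map of Segal spaces which preserves invertible morphisms determines, functorially, a functor of $\infty$-categories with the given effect on objects and morphism spaces.

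This gives $\bF$. Naturality in $r$ says that it is monoidal. By \S\ref{sss:actions}, naturality in $(p,e)$ says that it is $G$-equivariant.

\subsubsection{Proof of point i.}
We take $p=0$ and Hamiltonian data $e$. The product systems show that $\bF(L)=\cY(L)$.

Given $V:L\cobto(L_1,\dots,L_k)$, squeeze it and place it between cuts $t_0>t_1>0$, with one more cut $t_2\ll0$. The resulting point of $\bT_1$ is the module $CF(\gamma\times-,V)$, filtered by the negative ends. To identify its total module with $\cY(L)$, forget $t_1$ and slide the non-cylindrical part of $V$ to the left of $\gamma$. Then insert a cut $t'<0$ between that part and $\gamma$, and forget $t_2$. This is a path in $|\widetilde\cX_{0,\bullet}|$, over the constant path at $L$, which ends at a cylinder. So the identification is the continuation map $f$ for sliding $V$ from the left of $\gamma$ to its right.

Let $k=1$, with both ends at height $0$. We compare $f$ with $\mathcal F(V)$ by the matrix argument of \cite[\S3.1]{CC}. Let $\gamma'$ be a curve which goes up along $\gamma$ to height $2$, turns right, and goes down along $x=t_0+1$. It meets the real axis at $O=(0,0)$ and $P=(t_0+1,0)$. By definition $\mathcal F(V)=\phi_V([L])$, where $\phi_V$ counts the strips from $P$ to $O$ with boundary on $\gamma'\times L$ and $V$, the non-cylindrical part of $V$ lying between these two points.

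We may use the same Floer datum in $M$ for $(L,L)$ and $(L,L_1)$. Choose all data to be products outside $R=[t_2,t_0]\times[-1,1]$. In the initial position choose them to be products also over $x\geq t'$, and in the final position over $x\leq t_1$. The winding numbers of Lemma \ref{lem:barrier} show that no curve goes from $O$ to $P$. They also show that curves from $O$ to $O$ stay over $R$, and that curves from $P$ to $P$ have constant projection. In the initial position no curve crosses $x=t'$. Listing the generators over $P$ first, the initial differential, the final differential and the continuation map are therefore
$$\begin{pmatrix}\partial&0\\ \phi_{\R\times L}&\partial\end{pmatrix},\qquad
\begin{pmatrix}\partial&0\\ \phi_V&\partial\end{pmatrix},\qquad
\begin{pmatrix}1&0\\ h&f\end{pmatrix}.$$
Since the last is a chain map, $h$ is a homotopy between $\phi_V$ and $f\circ\phi_{\R\times L}$. The map $\phi_{\R\times L}$ induces the identity. By the Yoneda lemma, the class of a module map $\cY(L)\to\cY(L_1)$ is the value of its linear term on $[L]$. Hence $\bF(V)$ has class $\phi_V([L])=\mathcal F(V)$.

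\subsubsection{Proof of point ii.}
In a Segal space, the morphism determined by a path of objects $\lambda$ is found by lifting $t\mapsto(\lambda(0),\lambda(t))$ to the space of morphisms, starting at the identity. By \S\ref{sss:susp}, suspension gives such a lift, in families. This proves the first assertion. It follows that $\bF_*(\Sigma\lambda)$ is the image of $\lambda$ under the map $\cL\to\bT_0$, which we compute with product systems.

For a path, the linear term of $f_{01}$ is $\phi_\lambda$, and the Yoneda lemma gives the formula.

Let $k\geq1$. Represent the class of $\lambda$ in $\pi_{k+1}(\cL,L)$ by a family $\tau$ over $\Delta^{k+1}$ which equals $L$ near the boundary. Put the constant system on the boundary and extend it to a product system. The resulting simplex of the dg nerve has degenerate boundary, and it represents the class of the closed pre-homomorphism $f_{0\dots k+1}$. The linear term of this map counts strips over $\cR_{0,k+1}=[0,\infty)^k$. Outside a compact subset of $(0,\infty)^k$, the map $c$ takes values in $\partial\Delta^{k+1}$ and the equation is Floer's. So the linear term is $\phi_{\lambda'}$, where $\lambda'$ is the based $S^k$-family of loops given by $\tau\circ c$ on the upper side.

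It remains to check that $c$, viewed as a map from a large cube in $[0,\infty)^k\times\R$ to $\Delta^{k+1}$, has degree $\pm1$ relative to the boundaries. This is clear for $k=0$. By induction, the face $s_1=s_2$ covers the facet opposite to the vertex $1$ with degree $\pm1$. By consistency, the other faces miss the interior of this facet. Hence $[\lambda']=\pm[\lambda]$, and $\phi_{\lambda'}=\phi_\lambda$ over $\Z_2$. This completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor:main}}
By equivariance, the orbit map $G\to\bT_0$ of $\cY(L)$ is homotopic, as a based map, to the composition of the orbit map $G\to\cL$ of $L$ with $\bF$. On $\pi_{k+1}$ the first map induces $\mathrm{ev}_L\circ\widetilde S_k$. By Theorem \ref{thm:main}.ii, the second induces $\bF_*\circ\Sigma$ and is given by the stated formula. \qed

\section{Examples and an application.}\label{sec:examples}

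\subsection{A leading term}
The calculation below is a Lagrangian version, with parameters, of the leading term argument of McDuff and Tolman \cite{MT}. See \cite{Hy} for a single Lagrangian loop and \cite{Sa0,Ch} for families of Hamiltonian loops. Our convention is $\omega(\cdot,X_H)=dH$.

\begin{lem}\label{lem:leading}
Let $M$ be closed and let $J$ be a compatible almost complex structure. Suppose that $L\in\cL$ has a perfect Morse function and that $HF(L,L)\cong H_*(L;\Z_2)$. Let $H_\theta$, $\theta\in S^k$, $k\geq1$, be a family of autonomous Hamiltonians whose flows satisfy $\varphi_\theta^1(L)=L$. Assume that:
\begin{itemize}
\item[-] $H_\theta$ attains its maximum at a single point $x_\theta$, which lies on $L$;
\item[-] the linearized flow at $x_\theta$ is $e^{-\pi tJ}$;
\item[-] the map $\theta\mapsto x_\theta$ represents a non-zero class in $H_k(L;\Z_2)$.
\end{itemize}
Then $\phi_\lambda([L])\neq0$ for the family of loops $\lambda_\theta(t)=\varphi^{-t}_\theta(L)$.
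\end{lem}

\begin{proof}
Let $\sigma$ be a $1$-form on the disk which restricts to $dt$ on the boundary $\{e^{2\pi it}\}$ and satisfies $d\sigma>0$. Consider the pairs $(\theta,u)$ with
$$(du-X_{H_\theta}\otimes\sigma)^{0,1}=0,\qquad u(e^{2\pi it})\in\varphi_\theta^t(L).$$
We identify $HF(L,L)$ with the homology of the pearl complex \cite{BC0} of a perfect Morse function. By the usual PSS gluing, $\phi_\lambda([L])$ is represented by the count of such pairs followed by a pearly trajectory from $u(1)$ to a critical point. For a single loop this description is recalled in \cite[\S4.2]{CC}; the compact parameter $\theta$ does not affect the gluing. The sign in $\lambda_\theta$ appears because the upper side of a strip runs clockwise.

The energy identity is
$$E(u)=\int\big(u^*\omega-d(H_\theta(u)\sigma)\big)+\int H_\theta(u)\,d\sigma.$$
The first integral is a homotopy invariant. By monotonicity it equals $\rho\mu(u)+C_\theta$, where $\mu(u)$ is the Maslov index and $C_\theta$ does not depend on $u$. The constant map at $x_\theta$ has energy zero and Maslov index $-\dim L$. It follows that
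$$\rho\big(\mu(u)+\dim L\big)=E(u)+\int\big(\max H_\theta-H_\theta(u)\big)\,d\sigma.$$
So $\mu(u)\geq-\dim L$, with equality only for the constant map at $x_\theta$. At this map the linearized operator is a sum of operators on line bundles of Maslov index $-1$, and is invertible. By compactness, the small perturbation needed for regularity in higher index creates no solution of lower index, and only deforms the family of solutions of minimal index.

An isolated configuration ending at a critical point of Morse index $k$ has total Maslov index $-\dim L$. It therefore consists of a solution of minimal index and a gradient line, with no further disks. So the part of our cycle in Morse index $k$ represents the class of $\theta\mapsto x_\theta$, and is non-zero. The pearl differential vanishes by the assumptions on $L$. Hence $\phi_\lambda([L])\neq0$.
\end{proof}

The family in the lemma is not based. To make it based, we concatenate each of its loops with the reverse of one fixed loop $\lambda_{\theta_0}$. By gluing, this composes $\phi_\lambda$ with the isomorphism $\phi_{\lambda_{\theta_0}}^{-1}$, so the value on $[L]$ remains non-zero.

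\subsection{Proof of Theorem \ref{thm:ex}}
View $Q=Q^k$ as the space of oriented planes in $\R^{k+2}$, an adjoint orbit in $\Lambda^2\R^{k+2}=\mathfrak{so}(k+2)$. It is simply connected and monotone, with minimal Chern number $k$ when $k\geq2$. For $\theta\in Q$, let $h_\theta$ be the positive multiple of $\langle\theta,\cdot\rangle$ whose flow $R_\theta^t$ is the rotation of angle $\pi t$ in the plane $\theta$. It has a single maximum, at $\theta$. On $T_\theta Q=\mathrm{Hom}(\theta,\theta^\perp)$ the linearized flow is $e^{-\pi tJ}$.

Fix a unit vector $\nu$. The oriented planes containing $\nu$ form a Lagrangian sphere $S^k\subset Q$. In both parts we choose $\rho$ and $d$ so that $L$ is admissible, and work with even Maslov numbers.

i. Take $L=S^k$. We have $HF(L,L)\cong H_*(L;\Z_2)$: for $k\geq2$ the minimal Maslov number $2k$ exceeds $k+1$, and for $k=1$ this is the equator in $S^2$. For $\theta\in L$, the rotation $R_\theta^1$ sends $\nu$ to $-\nu$, so it preserves $L$. Lemma \ref{lem:leading} applies with $H_\theta=h_\theta$ and $x_\theta=\theta$. The claim follows from Theorem \ref{thm:main}.ii.

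ii. Let $k$ be even and identify $\R^{k+2}$ with $\C^{k/2+1}$. The complex lines form a submanifold $\C P^{k/2}\subset Q$ which meets $S^k$ only at the line $\theta$ spanned by $\nu$. The tangent spaces there consist of the maps $\theta\to\theta^\perp$ which are complex linear and which vanish on $\nu$, respectively. They are transverse, so $[S^k]\neq0$ in $H_k(Q;\Z_2)$.

The diagonal $L\subset Q\times\overline Q$ has a perfect Morse function, and $HF(L,L)\cong QH(Q)$. For $\theta\in S^k$, put $H_\theta(m,m')=h_\theta(m)+h_\theta(m')$. Its flow is $R_\theta^t\times R_\theta^{-t}$. At time one this preserves $L$, because $R_\theta^2=\id$. Lemma \ref{lem:leading} applies with $x_\theta=(\theta,\theta)$. Moreover,
$$\lambda_\theta(t)=(R_\theta^{-2t}\times\id)(L),$$
and $t\mapsto R_\theta^{-2t}\times\id$ is a loop in $Ham(M)$. Concatenating with the reverse of one of these loops gives a class in $\pi_{k+1}(Ham(M))$. By Corollary \ref{cor:main}, its image in $HF(L,L)$ is non-zero. \qed

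\subsection{Invariant cobordisms}
Let a Lie group $K$ act smoothly and symplectically on a closed manifold $M$. By Theorem \ref{thm:main} we can form the $\infty$-category $\cD^{hK}$ of homotopy fixed points, a Borel equivariant Fukaya category.

\begin{cor}
Each $K$-invariant $L\in\cL$ defines an object of $\cD^{hK}$. If $V:L\cobto(L_1,\dots,L_k)$ is a $K$-invariant cobordism in $\cV$, then there are cofiber sequences $Z_{i-1}\to Z_i\to L_i$ in $\cD^{hK}$, for $1\leq i\leq k$, with $Z_0=0$ and $Z_k\simeq L$.
\end{cor}

\begin{proof}
An invariant Lagrangian is a fixed point of $\Cob_0$. After squeezing, $V$ is a fixed point of $\Cob_1$ whose faces are its ends. By equivariance their images are homotopy fixed points of $\bT_0$ and $\bT_1$, compatibly with faces. The steps of the filtration of a module, and the cofiber sequences relating them to its blocks, commute strictly with restriction of modules. They are therefore equivariant and pass to homotopy fixed points.
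\end{proof}

\end{document}
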